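\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Diff}{\mathrm{Diff}^1(M)}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The index sets of wild homoclinic classes\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed manifold of dimension $d\ge3$, a set of indices other than $\{1\}$ and $\{d-1\}$ is the index set of a $C^1$-generically wild homoclinic class if and only if it is an interval containing $1$ or $d-1$. Each such interval is realized throughout an open set of diffeomorphisms. We prove a corresponding classification for classes with prescribed dominated splittings. We also answer a question of Shinohara: a generically wild class need not be wild, but if it generically has two indices, then it is wild on an open and dense set.
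\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

\subsubsection{General notations}
Throughout, $M$ is a closed Riemannian manifold of dimension $d\ge3$ and $\Diff$ carries the $C^1$-topology. A statement holds for \emph{generic} $f$ if it holds on a residual subset of $\Diff$. Discs are compact and $C^1$-embedded. When we speak of indices, $[a,b]$ stands for $\{a,a+1,\dots,b\}$.

\subsubsection{Saddles and homoclinic classes}
A \emph{saddle} is a hyperbolic periodic point $P$ which is neither a sink nor a source. We write $W^s(P)$ and $W^u(P)$ for the invariant manifolds of its orbit. Its \emph{index} is $\ind(P)=\dim W^u(P)$, and its Lyapunov exponents are $\chi_1(P)\ge\dots\ge\chi_d(P)$. Eigenvalues at the period are numbered in the same order.

The \emph{homoclinic class} $H(P)=H(P,f)$ is the closure of the set $W^s(P)\pitchfork W^u(P)$ of transverse intersections. Its \emph{index set} $\ind(H(P))\subset[1,d-1]$ consists of the indices of its hyperbolic periodic points. We keep the same letter for a saddle and its continuation, so $H(P,g)$ makes sense for $g$ near $f$.

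\subsubsection{Dominated splittings}
An invariant splitting $E\oplus F$ over a compact invariant set $\Sigma$ is \emph{dominated} if, for some $n\ge1$,
\[
\|df^n|_{E(x)}\|\,\|df^{-n}|_{F(f^n(x))}\|<1/2\qquad\text{for all }x\in\Sigma .
\]
We call $\dim F$ its \emph{index}. Let $\dom(\Sigma)\subset[1,d-1]$ be the set of indices of the dominated splittings over $\Sigma$. Following \cite{S2}, we call $H(P,f)$ \emph{wild} if $\dom(H(P,g))=\emptyset$ for all $g$ in a neighborhood of $f$. It is \emph{generically wild} if this holds on a residual subset of a neighborhood of $f$.

A saddle $Q$ has a \emph{complex pair at $k$} if its $k$-th and $(k+1)$-th eigenvalues are non-real and conjugate, and no other eigenvalue has their modulus. This condition is open. It implies $k\notin\dom(\Sigma)$ whenever $Q\in\Sigma$.

Suppose that $\ind(Q)\le p$ and $\chi_p(Q)>\chi_{p+1}(Q)$. Then the orbit of $Q$ has a dominated splitting $E\oplus F$ of index $p$. The bundle $E$ has a unique continuous invariant extension $E_Q\subset TW^s(Q)$ along $W^s(Q)$, tangent to the strong stable leaves. Likewise $F$ has a unique continuous invariant extension $F_Q$ along $W^u(Q)$. On compact pieces of these manifolds, both depend continuously on $f$.

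\subsubsection{Basic sets and heterodimensional cycles}
A \emph{basic set} is a transitive hyperbolic set $\Gamma$ which is the maximal invariant set in a compact neighborhood $U$. For $g$ near $f$ we put
\[
W^s_U(g)=\bigcap_{n\ge0}g^{-n}(U).
\]
Each point $w$ of this compact set lies on a stable leaf of the continuation of $\Gamma$. The tangent space $E^s(w)$ of this leaf is continuous in $(w,g)$.

Two transitive hyperbolic sets of different indices form a \emph{heterodimensional cycle} if the unstable set of each meets the stable set of the other. The cycle is \emph{robust} if it exists for all nearby diffeomorphisms.

\subsection{Background}
Homoclinic classes without domination generate infinitely many sinks or sources \cite{BDP} and, under a condition on Jacobians, universal dynamics \cite{BD2}. The index set of a generic class is an interval \cite{ABCDW}, and one would like to know which intervals belong to wild classes. Shinohara studied this problem in dimension three in \cite{S1}. In \cite{S2} he found, in dimension four, a generically wild class with index set $\{2,3\}$. So the lack of domination does not force every index to appear.

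In the other direction, Bonatti, Crovisier, D\'iaz and Gourmelon \cite{BCDG} gave a criterion for the appearance of a new index. It shows that a generic class without domination has at least two indices, unless its index set is $\{1\}$ or $\{d-1\}$. Our first theorem decides every case other than these two.

\begin{thm}\label{wild}
Let $\dim M=d\ge3$ and let $I\subset[1,d-1]$ be a non-empty set different from $\{1\}$ and $\{d-1\}$. The following are equivalent.
\begin{enumerate}
\item[(a)] There are a non-empty open set $\mathcal U\subset\Diff$ and a saddle $P$ defined on $\mathcal U$ such that, for generic $g\in\mathcal U$, the class $H(P,g)$ has no dominated splitting and has index set $I$.
\item[(b)] There are $\mathcal U$ and $P$ such that the same holds for every $g\in\mathcal U$.
\item[(c)] $I$ is an interval containing $1$ or $d-1$.
\end{enumerate}
\end{thm}

The main theorem of \cite{S2} is assertion (a) for $d=4$ and $I=\{2,3\}$. Theorem \ref{wild} is the case $D=\emptyset$ of the next result, which relates the index set to the whole finest dominated splitting.

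\begin{thm}\label{types}
Let $\dim M=d\ge 3$. For $D\subset[1,d-1]$ and $1\le a\le b\le d-1$, consider the condition
\begin{equation}\label{star}
[a-1,b+1]\cap\bigl(D\cup\{0,d\}\bigr)\ne\emptyset. \tag{$*$}
\end{equation}
\begin{enumerate}
\item For generic $f$, every homoclinic class $H$ of a saddle with $\dom(H)=D$ and $\ind(H)=[a,b]$ satisfies \eqref{star}.
\item Assume \eqref{star}, and assume that $a<b$ or $a\in D$. Then $M$ has a $C^\infty$-diffeomorphism $f$ with a fixed saddle $P$ such that
\[
\dom(H(P,g))=D\quad\text{and}\quad\ind(H(P,g))=[a,b]
\]
for every $g$ in a $C^1$-neighborhood of $f$.
\end{enumerate}
\end{thm}

We do not settle the remaining case, in which \eqref{star} holds and $a=b\notin D$. A generic class of this kind would be non-hyperbolic although all its saddles have the same index. It is conjectured that there is no such class; this is a higher-dimensional form of Smale's conjecture for surface diffeomorphisms (see \cite{BCDG,CCGWY}). If the conjecture holds, our examples exhaust all generic possibilities.

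Shinohara \cite{S2} asked whether generically wild classes are wild, and in particular whether his example is. For generic classes with two indices, it is known that the lack of domination persists on the \emph{chain recurrence class} \cite[Corollary 6]{BCDG}. For the homoclinic class, which may be smaller, \cite[Theorem 5]{BCDG} treats all indices of domination except $\ind(P)$. We treat this index as well.

\begin{thm}\label{question}
Let $\dim M=d\ge3$.
\begin{enumerate}
\item Let $f$ be generic and suppose that $H(P,f)$ has at least two indices. Then $\dom(H(P,g))=\dom(H(P,f))$ for every $g$ near $f$.
\item There is a diffeomorphism of $M$ with a homoclinic class which is generically wild but not wild.
\end{enumerate}
\end{thm}

By the first part, the example of \cite{S2} is wild on an open and dense subset of the open set on which it is defined. By Theorem \ref{types}, the same is true of every generically wild class $H(P)$ with $2\le\ind(P)\le d-2$.

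We now describe the ideas of the proofs. Our examples are horseshoes which contain a blender \cite{BD1} and are deformed near some fixed points, in the spirit of \cite{BV}. As in \cite{BD2,S2}, complex eigenvalues rule out dominated splittings. As in \cite{S2}, trapping regions and the expansion of volumes of intermediate dimension rule out unwanted indices.

A saddle homoclinically related to $P$ cannot have a complex pair at $\ind(P)$, so this index needs another mechanism. We use a heteroclinic curve which is folded with respect to a strong stable foliation. The blender puts the points where the curve is transverse to that foliation into $H(P)$, and a point of tangency then lies in $H(P)$ as their limit. Folds were used to obtain robust tangencies in \cite{A,BD3}. Here the point is that the tangency belongs to the homoclinic class for every perturbation.

The necessity of \eqref{star} is a short consequence of results in \cite{ABCDW,BB,BCDG,G2}. A related use of \cite{BCDG}, under a hypothesis on Jacobians, is noted by Wang and Zhang after Theorem B of \cite{WZ}.

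Section \ref{suff} reduces Theorem \ref{types}(2) to a list of conditions. Section \ref{constr} builds a diffeomorphism satisfying them and proves Theorem \ref{question}(2). Sections \ref{nec} and \ref{rob} prove Theorem \ref{types}(1) and Theorem \ref{question}(1).

\section{Sufficient conditions for the examples}\label{suff}

Let $P$, $Q$ be saddles with $\ind(Q)<\ind(P)=p$ and $\chi_p(Q)>\chi_{p+1}(Q)$. We say that $(P,Q)$ is \emph{blended} if there are a basic set $\Gamma$ homoclinically related to $P$, with isolating neighborhood $U$, and a disc $\Delta_0\subset W^u(Q)$ such that:
\begin{enumerate}
\item[($B$1)] for every $g$ near $f$, every disc $C^1$-close to $\Delta_0$ meets $W^s_U(g)$;
\item[($B$2)] $F_Q(w)\oplus E^s(w)=T_wM$ for every $w\in\Delta_0\cap W^s_U(f)$.
\end{enumerate}
A point $x\in W^u(P)\cap W^s(Q)$ is \emph{regular} if $T_xW^u(P)\oplus E_Q(x)=T_xM$.

Consider a path in $W^u(P)\pitchfork W^s(Q)$ which is continuous in both manifolds. Choose continuous frames of $TW^u(P)$, $E_Q$ and $TM$ along it. The determinant of the first two frames together, with respect to the third, is non-zero exactly at the regular points. The path is a \emph{fold} if this determinant takes both signs.

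By compactness and the continuity of the bundles, being blended, having a regular point and having a fold are open conditions on $f$.

\begin{lem}\label{regular}
If $(P,Q)$ is blended, every regular point belongs to $H(P)$. In particular, $Q\in H(P)$ if a regular point exists.
\end{lem}

\begin{proof}
Let $x$ be regular and let $\Delta$ be any small neighborhood of $x$ in $W^u(P)$. It contains a disc through $x$ of dimension $\ind(Q)$ transverse to $W^s(Q)$. By the inclination lemma, along a sequence $n\to\infty$ there are discs $\Delta_n\subset f^n(\Delta)$ which converge to $\Delta_0$ in the $C^1$-topology. The sets $f^{-n}(\Delta_n)$ shrink to $x$. The orbits from $f^{-n}(\Delta_n)$ to $\Delta_n$ stay near the orbit of $Q$, except for a bounded number of initial and final steps.

Since $T_x\Delta$ is complementary to $E_Q(x)$, the iterates of $T\Delta$ along these orbits enter a narrow invariant cone field around $F$ near the orbit of $Q$ after a bounded time. Hence any limit of tangent spaces of $f^n(\Delta)$ at points of $\Delta_n$ has all its large backward iterates in that cone field. This property characterizes $F_Q$. Thus $Tf^n(\Delta)$ converges to $F_Q$ uniformly along $\Delta_n$.

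By ($B$1) there are points $w_n\in\Delta_n\cap W^s_U(f)$, and they accumulate only on $\Delta_0\cap W^s_U(f)$. By ($B$2), for large $n$ the manifold $f^n(\Delta)$ is transverse at $w_n$ to a stable leaf of $\Gamma$. Compact pieces of this leaf are $C^1$-limits of pieces of $W^s(P)$. So $\Delta$ contains a transverse homoclinic point of $P$, and $x\in H(P)$. Finally, the orbit of $x$ accumulates on $Q$.
\end{proof}

\begin{lem}\label{fold}
If $(P,Q)$ is blended and has a fold, then $\ind(P)\notin\dom(H(P,g))$ for every $g$ near $f$.
\end{lem}

\begin{proof}
The hypotheses are open, so it suffices to treat $f$. The fold contains a non-regular point $x$ which is a limit of regular points. By Lemma \ref{regular}, both $x$ and $Q$ lie in $H(P)$. Suppose that $H(P)$ has a dominated splitting $E\oplus F$ of index $\ind(P)$. The backward orbit of $x$ tends to the orbit of $P$, so $F(x)=T_xW^u(P)$. Its forward orbit tends to the orbit of $Q$, so $E(x)=E_Q(x)$. Then $x$ is regular, a contradiction.
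\end{proof}

\begin{prop}\label{global}
Let $D\subset[1,d-1]$ and $1\le a\le b\le d-1$. Suppose that $f\in\Diff$ satisfies the following conditions.
\begin{enumerate}
\item[($W$1)] There are compact sets $B\subset A$ with $f(A)\subset\interior A$ and $f(B)\subset\interior B$, and a fixed saddle $P\in A\setminus B$ of index $b$.
\item[($W$2)] The maximal invariant set $K$ in $\overline{A\setminus B}$ satisfies $D\subset\dom(K)$.
\item[($W$3)] For each $k\in[1,d-1]\setminus(D\cup\{b\})$, some saddle homoclinically related to $P$ has a complex pair at $k$.
\item[($W$4)] For $a\le k<b$ there is a saddle $Q_k$ of index $k$ such that $(P,Q_k)$ is blended and has a regular point. If $b\notin D$, then $a<b$ and $(P,Q_{b-1})$ has a fold.
\item[($W$5)] There is $m\in(D\cup\{d\})\cap[a,b+1]$ with the following properties, where $E\oplus F$ is the splitting of index $m$ over $K$ (and $E=0$ if $m=d$):
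\begin{itemize}
\item $df$ expands all $(m-a+1)$-dimensional volumes in $F$;
\item if $m\le b$, then $df$ contracts all $(b+1-m)$-dimensional volumes in $E$;
\item if $m=b+1<d$, then $df$ contracts $E$, and $K$ lies in an $m$-dimensional submanifold $V$ transverse to $E$.
\end{itemize}
\end{enumerate}
Then $\dom(H(P,g))=D$ and $\ind(H(P,g))=[a,b]$ for every $g$ near $f$.
\end{prop}

\begin{proof}
Let $K_g$ be the maximal invariant set of $g$ in $\overline{A\setminus B}$. By ($W$1), the unstable manifold of $P$ stays in $A$ and its stable manifold misses $B$. So $H(P,g)\subset K_g$. The set $K_g$ lies in any given neighborhood of $K$ when $g$ is close to $f$. Hence the splittings of ($W$2) and the inequalities of ($W$5) extend to $K_g$.

Together with ($W$3), ($W$4) and Lemma \ref{fold}, this gives $\dom(H(P,g))=D$. By ($W$4) and Lemma \ref{regular}, the index set contains $[a,b]$.

Let $R\in H(P,g)$ be a hyperbolic periodic point. By ($W$5) we have $\chi_a(R)+\dots+\chi_m(R)>0$. So $\chi_a(R)>0$, that is, $\ind(R)\ge a$. If $m\le b$, then $\chi_{m+1}(R)+\dots+\chi_{b+1}(R)<0$, so $\ind(R)\le b$. If $m=b+1=d$, then $\ind(R)\le b$ because $R$ is not a source.

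It remains to treat $m=b+1<d$. Since $E$ is contracted, $\ind(R)\le b+1$. By transversality and compactness there is $r>0$ such that the strong stable leaf of radius $2r$ tangent to $E$ at any point of $K$ meets $V$, and hence $K$, only at that point.

Suppose that $\ind(R)=b+1$. Then $W^s(R)$ consists of strong stable leaves. Homoclinic points of $P$ accumulate on $R$, and their backward orbits leave a fixed neighborhood of the orbit of $R$. So $H(P,g)$ meets a fundamental domain of $W^s(R)$. After iterating, we get two points of $K_g$ on one strong stable leaf whose distance in the leaf lies between $r'$ and $r$. Here $r'>0$ depends only on $r$ and on a bound for $dg^{-1}$. If this happened for $g$ arbitrarily close to $f$, the limit would be a pair of points of $K$ contradicting the choice of $r$.
\end{proof}

The next proposition is proved in Section \ref{constr}.

\begin{prop}\label{local}
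Suppose that $a<b$ or $a\in D$, and that $D\cup\{d\}$ meets $[a,b+1]$. Then some compactly supported $C^\infty$-diffeomorphism of $\R^d$ satisfies {\rm($W$1)--($W$5)} for the Euclidean metric.
\end{prop}

\begin{proof}[Proof of Theorem \ref{types}(2)]
Passing to the inverse replaces $[a,b]$ by $[d-b,d-a]$ and $D$ by $\{d-k\mid k\in D\}$. It turns the case $a-1\in D\cup\{0\}$ into the case $b+1\in D\cup\{d\}$. So by \eqref{star} we may assume that $D\cup\{d\}$ meets $[a,b+1]$. Copy the diffeomorphism of Proposition \ref{local} into a chart of $M$ and extend it by the identity. Choose a metric on $M$ which is Euclidean on $A$, and apply Proposition \ref{global}. Its conclusion does not depend on the metric.
\end{proof}

\section{Construction of the diffeomorphism}\label{constr}

\subsection{Notations and sketch of the proof}
Put $c=b-a$. We write a point of $\R^d$ as
\[
u=(u_1,\dots,u_d)=(x,y,z)\in\R^a\times\R^c\times\R^{d-b}
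\]
and number the coordinates of $y$ from $a+1$ to $b$. If $c=0$, everything that concerns $y$ is omitted. We use $|\cdot|$ for the maximum norm, $\|\cdot\|$ for the Euclidean norm, and $e_i$ for the standard basis.

We first build a horseshoe $f_0=\Upsilon\circ\Phi\circ\Psi$. The map $\Phi$ is diagonal, $\Upsilon$ bends its image into legs, and $\Psi$ prescribes the action on $y$ in each leg. Then we put $f=f_0\circ\Theta$, where $\Theta$ consists of local rotations which create the complex pairs and the fold. The derivative of $\Theta$ is almost orthogonal, so it hardly changes rates of expansion.

Put $C=2(c+2)$ and fix $\eta>0$ with $(1+\eta)^2<(c+2)/(c+1)$. Let
\[
\lambda_i=b+3-i\quad(a<i\le b),\qquad L=\diag(\lambda_{a+1},\dots,\lambda_b),\qquad q=(\tfrac13,\dots,\tfrac13)\in\R^c .
\]
The construction depends on a small $\varepsilon>0$, which is chosen after all the rates $\lambda_1,\dots,\lambda_d$ have been fixed.

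\subsection{Construction of the central maps}

\begin{lem}\label{psi}
For $a\le k<b$ and $\varepsilon>0$ there is a $C^\infty$-diffeomorphism $\psi=\psi^k$ of $\R^c$ with the following properties.
\begin{enumerate}
\item[($\psi$1)] The coordinate $\psi_i$ depends only on $y_i,\dots,y_b$. Moreover $1/C\le\partial_i\psi_i\le1+\eta$ and $\partial_{i+1}\psi_{i+1}\le(1+\eta)\,\partial_i\psi_i$.
\item[($\psi$2)] Near $0$ we have $\psi_i=y_i$ for $i\le k$ and $\psi_i=y_i/C$ for $i>k$.
\item[($\psi$3)] $|\psi(y)-y|\le\varepsilon$, and $|\partial_j\psi_i|\le\varepsilon$ for $j\ne i$. If $c=1$, then $\psi(y)=y$ for $|y|\ge\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a compactly supported smooth function $\theta$ with $\theta(t)=(1-1/C)t$ for $|t|\le1$ and $-\eta\le\theta'\le1-1/C$. Take a smooth function $0\le\rho\le1$ which equals $1$ near $0$ and vanishes for $|t|\ge1$. Put $\pi_i(y)=\prod_{j>i}\rho(y_j)$ and
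\[
\psi_i(y)=y_i\quad(i\le k),\qquad \psi_i(y)=y_i-\theta(y_i)\pi_i(y)\quad(i>k).
\]
This map is triangular, with diagonal derivatives between $1/C$ and $1+\eta$. So it is a diffeomorphism, and it satisfies ($\psi$2).

If $i\le k$ or $\pi_i(y)=0$, then $\partial_i\psi_i=1$ and the last inequality of ($\psi$1) holds. Otherwise $|y_{i+1}|<1$, and
\[
\partial_{i+1}\psi_{i+1}=1-(1-1/C)\pi_{i+1}\le1-(1-1/C)\pi_i\le\partial_i\psi_i .
\]
Now replace $\psi$ by $G\circ\psi\circ G^{-1}$, where $G=\diag(\tau^{b+1-i})$. This preserves ($\psi$1) and ($\psi$2), and multiplies $\partial_j\psi_i$ by $\tau^{j-i}$. For small $\tau>0$ we obtain ($\psi$3).
\end{proof}

We shall use the following finite list of maps of $\R^c$.
\begin{itemize}
\item The \emph{blender maps} $y\mapsto Ly-v$, for $v\in\Z^c$ with $|v_i|\le\lambda_i$ for all $i$.
\item For each $k\in[1,d-1]\setminus(D\cup\{b\})$, a copy of $y\mapsto-q+L(y+q)$, labeled $T_k$.
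\item For $a\le k<b$, the map $y\mapsto q+L\psi^k(y-q)$, labeled $Q_k$.
\end{itemize}
Take a large odd number $N$. Choose maps $\varphi_1,\dots,\varphi_N$ so that each item of the list is assigned to its own odd subscript. All the remaining $\varphi_s$ are copies of the blender map $y\mapsto Ly$. For small $\varepsilon$ we have $|L^{-1}\varphi_s(y)-y|\le1$ for all $s$ and $y$.

\subsection{Construction of $\Upsilon$, $\Phi$ and $\Psi$}
By an isotopy of the plane supported in the open square $(-1,1)^2$, bend the horizontal axis into a zigzag which meets the vertical axis at exactly $N$ points and is horizontal there. We may make the resulting diffeomorphism $\Upsilon$ rigid near the preimages $(\alpha_s,0)$ of these points $(0,\beta_s)$. For small $\delta\in(0,1/10)$ it has the following properties.
\begin{enumerate}
\item[($\Upsilon$1)] The set $\{(\xi,\zeta)\mid|\zeta|\le\delta,\ |\Upsilon_1(\xi,\zeta)|\le\delta\}$ is the disjoint union of the $N$ squares $\{|\xi-\alpha_s|\le\delta,\ |\zeta|\le\delta\}\subset(-1,1)^2$.
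\item[($\Upsilon$2)] On the $s$-th square, $\Upsilon(\xi,\zeta)=(0,\beta_s)\pm(\xi-\alpha_s,\zeta)$, with the sign $+$ for odd $s$.
\end{enumerate}
We let $\Upsilon$ act on $\R^d$ through the coordinates $(u_a,u_{b+1})$.

Choose the remaining rates so that
\begin{equation}\label{rates}
0<\lambda_{b+1}<\min\{\delta/5,\ C^{-c-1}/2\},\qquad \lambda_a\lambda_{b+1}>2C^{c+1},
\end{equation}
and $\lambda_i=2\lambda_{i+1}$ for $i<a$ and for $b<i<d$. In particular $\lambda_a>10C/\delta$. Let $h:\R\to(-5,5)$ be an odd smooth diffeomorphism with $h(t)=t$ for $|t|\le4$, and put
\[
\Phi(u)=(\lambda_1h(u_1),\dots,\lambda_dh(u_d)).
\]

Let $0\le\rho_s\le1$ be smooth functions with disjoint supports such that $\rho_s(\xi)=1$ for $|\xi-\alpha_s|\le\delta$. Put
\[
\Psi(x,y,z)=\Bigl(x,\ y+\sum_s\rho_s(\lambda_au_a)\bigl(L^{-1}\varphi_s(y)-y\bigr),\ z\Bigr).
\]
For fixed $x$, the middle component is triangular in $y$, has positive diagonal derivatives, and moves $y$ by at most $1$. So $\Psi$ is a diffeomorphism.

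The map $f_0=\Upsilon\circ\Phi\circ\Psi$ is an orientation-preserving embedding of $\R^d$ with bounded image. On the \emph{slab}
\[
S_s=\{u\mid |\lambda_au_a-\alpha_s|\le\delta,\ |y|\le2,\ |u_i|\le1\text{ for }i<a\text{ and }i>b\}
\]
it is given by
\begin{equation}\label{formula}
\begin{gathered}
u_a\mapsto\pm(\lambda_au_a-\alpha_s),\qquad y\mapsto\varphi_s(y),\qquad u_{b+1}\mapsto\beta_s\pm\lambda_{b+1}u_{b+1},\\
u_i\mapsto\lambda_iu_i\quad(i<a\text{ or }i>b+1).
\end{gathered}
\end{equation}

Let $P$ be the fixed point with $y=0$ in the slab assigned to $v=0$. Let $T_k$ and $Q_k$ be the fixed points with $y=-q$ and $y=q$ in the slabs with these labels. Then $P$ and $T_k$ have index $b$, while $Q_k$ has index $k$ by ($\psi$2). We write $(x_X,y_X,z_X)$ for the coordinates of a fixed point $X$. Its coordinates $u_{b+2},\dots,u_d$ vanish.

\subsection{Construction of $\Theta$}
Let $R^k_\omega$ be the rotation by the angle $\omega$ in the coordinates $(u_k,u_{k+1})$. A \emph{$k$-twist} with center $w$, angle $\omega_0$ and radius $r$ is a map
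\[
u\mapsto w+R^k_{\omega(\|u-w\|)}(u-w),
\]
where $\omega$ is smooth, equals $\omega_0$ near $0$, vanishes on $[r,\infty)$, and satisfies $|t\omega'(t)|\le\varepsilon$. Such a function exists for every $r>0$, because $\int_0^r dt/t=\infty$. A twist is a diffeomorphism which preserves the distance to $w$. At each point its derivative is within $\varepsilon$ of some $R^k_\omega$.

Let $\Theta$ be the composition of the following twists.
\begin{itemize}
\item For each $T_k$, a $k$-twist with center $T_k$ and angle $\pi/2$.
\item If $b\notin D$ (so that $a<b$), a $b$-twist with angle $\pi$ and center
\[
w_*=(x_{Q_{b-1}},\,q+t_*e_b,\,z_P).
\]
Here $t_*\in(0,1/10)$ is so small that the formula of ($\psi$2) for $\psi^{b-1}$ holds on $\{|y|\le3t_*\}$.
\end{itemize}
We take the radii smaller than $\delta$ and $t_*$, and so small that each support lies in the interior of a slab. Different twists then lie in different slabs, and none lies in the slab of a blender map.

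Let $A$ be a closed ball whose interior contains $\{|u|\le2\}$ and the closure of $f_0(\R^d)$. An orientation-preserving embedding of a closed ball into $\R^d$ extends to a compactly supported diffeomorphism \cite{P}. Let $f$ be such an extension of $f_0\circ\Theta|_A$.

\subsection{Proof of Proposition \ref{local}}

\paragraph{Condition ($W$1).}
Clearly $f(A)\subset\interior A$. Put
\[
B=\{u\in A\mid |u_i|\ge2\text{ for some }i\le b\}.
\]
The map $\Theta$ is the identity on $B$. Suppose that $|u_i|\ge2$ with $i\le b$. The absolute value of this coordinate is at least $1$ after applying $\Psi$, and at least $3$ after applying $\Phi$. It is then unchanged by $\Upsilon$. So $f(B)\subset\interior B$.

We claim that $K$ lies in the union of the interiors of the slabs. Orbits in $K$ avoid $B$ and lie in the image of $f_0$, so they satisfy $|y|<2$ and $|z|<1$. A point in the support of $\Theta$ is interior to a slab and has $|u_a|\le1/\lambda_a$. Any other point $u\in K$ has $|u_i|<2/\lambda_i$ for $i\le a$, since $f_0(u)\notin B$. Thus $|u_a|<\delta$ on all of $K$. We apply this to $f(u)$, and the claim follows from ($\Upsilon$1) and ($\Upsilon$2).

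\paragraph{Conditions ($W$2) and ($W$5).}
By \eqref{formula} and ($\psi$3), at each point of a slab we can write
\[
df=\Lambda R+O(\varepsilon),\qquad\Lambda=\diag(\pm\Lambda_1,\dots,\pm\Lambda_d),
\]
where $R$ is the identity or a rotation $R^k_\omega$ with $k\notin D$. The implied constant does not depend on $\varepsilon$. We have $1/C\le\Lambda_i\le C$ for $a<i\le b$, and $\Lambda_i=\lambda_i$ for the other $i$. By ($\psi$1), \eqref{rates} and the choice of $\eta$,
\[
\Lambda_i\ge(1+\eta)\Lambda_{i+1}\qquad(1\le i<d).
\]

Let $j\in D$. The matrix $\Lambda R$ preserves $\R^j\times0$ and $0\times\R^{d-j}$. Its singular values on these spaces are $\Lambda_1,\dots,\Lambda_j$ and $\Lambda_{j+1},\dots,\Lambda_d$. By the cone criterion, for small $\varepsilon$ the set $K$ has a dominated splitting of index $j$. Its bundles tend uniformly to these two coordinate spaces as $\varepsilon\to0$. This proves ($W$2).

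Take $m\in(D\cup\{d\})\cap[a,b+1]$. By \eqref{rates},
\[
\Lambda_a\cdots\Lambda_m\ge\lambda_aC^{-c}\lambda_{b+1}>2,
\qquad
\Lambda_{m+1}\cdots\Lambda_{b+1}\le C^c\lambda_{b+1}<\tfrac12\quad\text{if }m\le b .
\]
For small $\varepsilon$ these give the two volume estimates of ($W$5).

If $m=b+1<d$, then $E$ is contracted. As $b+1\in D$, there is no $(b+1)$-twist, so $\Theta$ preserves $\|(u_{b+2},\dots,u_d)\|$. The map $f_0$ contracts this norm on the slabs. Hence $K\subset V=\R^{b+1}\times0$, and ($W$5) holds.

\paragraph{Condition ($W$3).}
For $X=P$ or $X=T_k$, consider the plaques
\[
\Pi^u(X)=\{|x|\le\delta,\ |y|\le1,\ z=z_X\},\qquad
\Pi^s(X)=\{x=x_X,\ y=y_X,\ |z|\le1\}.
\]
By \eqref{formula}, $f_0^{-1}$ contracts $\Pi^u(X)$ towards $X$ and $f_0$ contracts $\Pi^s(X)$ towards $X$, with images in the slab of $X$. The slab of $P$ contains no twist. The twist at $T_k$ preserves the distance to $T_k$, and it preserves the planes of both plaques because $k\ne b$. So the plaques lie in the unstable and stable manifolds of $X$ for $f$.

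The plaques of $T_k$ cross those of $P$ transversally, so the two saddles are homoclinically related. The eigenvalues of $df(T_k)$ are the two square roots of $-\lambda_k\lambda_{k+1}$ and the numbers $\lambda_j$ with $j\ne k,k+1$. Thus $T_k$ has a complex pair at $k$.

\paragraph{Condition ($W$4): the blender.}
Let $U$ be the union of the slabs of the blender maps. On each of them $f=f_0$ is affine, expands $(x,y)$ and contracts $z$, and its image crosses every slab completely. The maximal invariant set $\Gamma$ in $U$ is therefore a horseshoe of index $b$ which contains $P$. On $W^s_U(f)$ we have $E^s=0\times\R^{d-b}$.

Let $\mathcal D$ be the family of graphs of $C^1$-maps $x\mapsto(y(x),z(x))$ on $\{|x|\le\delta/2\}$ which satisfy $|y|,|z|\le1$ and have Lipschitz constant at most $1$. Given $\Delta\in\mathcal D$, let $v$ be an integer vector with $|Ly(0)-v|\le1/2$. Then $|v_i|\le\lambda_i$, so $v$ defines a blender map.

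Consider the part of $\Delta$ which lies in the slab of this map and is sent into $\{|x|\le\delta\}$. It satisfies $|x|\le1/\lambda_a$. Its image is a graph over $\{|x|\le\delta\}$ with Lipschitz constant at most $C/\lambda_a<1/2$. On this graph $|y|\le1/2+C/\lambda_a<3/4$, and $|z|$ is bounded by a constant less than $1$.

These inequalities have uniform margins. So for all $g$ near $f$ and all $\Delta\in\mathcal D$, the set $g(\Delta\cap U)$ contains a member of $\mathcal D$. By induction and compactness, every $\Delta\in\mathcal D$ meets $W^s_U(g)$.

For $a\le k<b$ put $\Delta_0=\{|x|\le\delta,\ y=q,\ z=z_{Q_k}\}$. Its backward iterates avoid the twists and tend to $Q_k$, and $df$ is diagonal along them. So $\Delta_0\subset W^u(Q_k)$, and $F_{Q_k}=\R^b\times0$ on $\Delta_0$. Every disc close to $\Delta_0$ contains a member of $\mathcal D$. Hence $(P,Q_k)$ is blended.

The point $(x_{Q_k},q,z_P)$ lies in $\Pi^u(P)$. Its forward orbit avoids the twists and tends to $Q_k$, so $E_{Q_k}=0\times\R^{d-b}$ at this point. It is therefore regular.

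\paragraph{Condition ($W$4): the fold.}
Suppose that $b\notin D$. Put $Q=Q_{b-1}$ and
\[
\Pi=\{x=x_Q,\ y=q+te_b,\ |t|\le2t_*,\ |z|\le1\}.
\]
The map $\Theta$ preserves $\Pi$. The map $f_0$ contracts $\Pi$ into itself, and $f_0(\Pi)$ misses the support of $\Theta$. So $\Pi\subset W^s(Q)$, and $E_Q=(d\Theta)^{-1}(0\times\R^{d-b})$ on $\Pi$.

The plaques $\Pi$ and $\Pi^u(P)$ meet transversally along a segment through $w_*$. On this segment the function
\[
\det\bigl(e_1,\dots,e_b,(d\Theta)^{-1}e_{b+1},\dots,(d\Theta)^{-1}e_d\bigr)
\]
equals $-1$ at $w_*$ and $1$ outside the support of $\Theta$. So the segment is a fold. This completes the proof of Proposition \ref{local}. \qed

\subsection{Proof of Theorem \ref{question}(2)}
Take the diffeomorphism just constructed with $D=\emptyset$, $a=d-2$ and $b=d-1$, placed in a chart of $M$. Let $Q=Q_{d-2}$. For every $g$ near $f$, Lemma \ref{regular} gives $Q\in H(P,g)$. For generic $g$ homoclinic classes are chain recurrence classes \cite{BC}, so $H(Q,g)=H(P,g)$. Thus $H(Q,f)$ is generically wild. We show that $H(Q,f)=\{Q\}$, which implies that it is not wild.

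Here $y\in\R$ and $L=3$. Let $Y=\frac13\Z\setminus\{-\frac13\}$. Points with $y\in Y$ lie outside the support of $\Theta$. By ($\psi$3) with $\varepsilon<1/3$, the three kinds of central maps act on $Y$ by
\[
y\mapsto3y-v\quad(v\in\Z),\qquad y\mapsto3y+\tfrac23,\qquad y\mapsto3y-\tfrac23 .
\]
The last one belongs to the slab of $Q$. All of them send $Y$ into $Y$. On $Y$, the value $1/3$ is taken only by the last map, and only at $y=1/3$.

An orbit in $W^u(Q)\cap W^s(Q)$ lies in $K$. It has $y=1/3$ in the distant past, so $y\in Y$ at all times. Since $Y$ is discrete, it also has $y=1/3$ in the distant future. Going backwards, we see that the whole orbit has $y=1/3$ and stays in the slab of $Q$. By \eqref{formula}, it is the fixed point $Q$. \qed

\section{Necessary condition for generic classes}\label{nec}

We begin with the generic facts that we need.

\begin{lem}[\cite{BC,ABCDW}]\label{generic}
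For generic $f$, every homoclinic class $H$ has the following properties.
\begin{enumerate}
\item[($G$1)] $H$ is a chain recurrence class. Any two saddles $Q,Q'\in H$ stay in one chain recurrence class for all $g$ near $f$. If $\ind(Q)\le\ind(Q')$, then $W^u(Q')\pitchfork W^s(Q)\neq\emptyset$.
\item[($G$2)] $\ind(H)$ is an interval. The closure of the set of vectors $(\chi_1(Q),\dots,\chi_d(Q))$, where $Q$ ranges over the saddles of $H$, is convex.
\end{enumerate}
\end{lem}

We also use the usual Baire argument. Pairs consisting of a diffeomorphism and a saddle are covered by countably many local continuations, and the boundary of an open set is nowhere dense. Hence, for any countable list of open properties of such pairs, the following holds.
\begin{enumerate}
\item[($G$3)] If $f$ is generic and $(g,P)$ has one of these properties for $g$ arbitrarily close to $f$, then $(f,P)$ has it.
\end{enumerate}

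\begin{lem}[\cite{BCDG}]\label{newindex}
Let $f$ be generic, let $H$ be a homoclinic class, and let $k\in\ind(H)$. Below, $Q$ ranges over the saddles of index $k$ in $H$.
\begin{enumerate}
\item If $k\ge2$, $\{k-1,k\}\cap\dom(H)=\emptyset$ and $\inf_Q(\chi_k+\chi_{k+1})(Q)\le0$, then $k-1\in\ind(H)$.
\item If $k\le d-2$, $\{k,k+1\}\cap\dom(H)=\emptyset$ and $\sup_Q(\chi_k+\chi_{k+1})(Q)\ge0$, then $k+1\in\ind(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
The saddles $Q$ are homoclinically related by ($G$1). Under the hypotheses of (1), apply Theorem 1 of \cite{BCDG} to $f^{-1}$, with condition $(3')$ from the remark that follows it. An arbitrarily small perturbation then has a robust heterodimensional cycle between transitive hyperbolic sets containing a given $Q$ and a saddle of index $k-1$. By ($G$3), $f$ itself has such a cycle, and by ($G$1) the cycle lies in $H$. Part (2) is part (1) for $f^{-1}$.
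\end{proof}

Let $H$ be a non-trivial homoclinic class, and let $i<j$ be consecutive elements of $\dom(H)\cup\{0,d\}$. For a saddle $Q\in H$ put
\[
\chi^c(Q)=(\chi_{i+1}(Q),\dots,\chi_j(Q)),\qquad J(Q)=\chi_{i+1}(Q)+\dots+\chi_j(Q).
\]

\begin{lem}\label{flatten}
Let $f$ be generic and let $Q\in H$ be a saddle of index $k$ with $i<k<j$. Put $J=J(Q)$. Then there are saddles of index $k$ in $H$ whose vectors $\chi^c$ converge to
\[
\Bigl(\underbrace{\tfrac{\max(J,0)}{k-i},\dots,\tfrac{\max(J,0)}{k-i}}_{k-i},\
\underbrace{\tfrac{\min(J,0)}{j-k},\dots,\tfrac{\min(J,0)}{j-k}}_{j-k}\Bigr).
\]
\end{lem}

\begin{proof}
Inside horseshoes containing $Q$, choose saddles $Q_n$ whose orbits converge to $H$ in the Hausdorff topology and whose orbit measures converge to that of $Q$. Their periods tend to infinity. The number $J(Q_n)$ is the average of a continuous function, namely the logarithmic Jacobian along a bundle of the finest dominated splitting of $H$. So $J(Q_n)\to J$.

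The function $\sigma_n(l)=\chi_{i+1}(Q_n)+\dots+\chi_l(Q_n)$ on $[i,j]$ is concave and has a strict maximum at $k$. Choose numbers $h_n\to\max(J,0)$ with
\[
\max(J(Q_n),0)<h_n<\sigma_n(k).
\]
Let $\tau_n$ be affine on $[i,k]$ and on $[k,j]$, with values $0$, $h_n$, $J(Q_n)$ at $i$, $k$, $j$. Then $\tau_n$ is concave and $\tau_n\le\sigma_n$. It has the same endpoints as $\sigma_n$ and a strict maximum at $k$.

Since $H$ has no dominated splitting of index strictly between $i$ and $j$, these are the hypotheses of the theorem of Bochi and Bonatti \cite[Theorem 2 and Section 4]{BB}. It provides a path of perturbations of $df$ along the orbit of $Q_n$, of size tending to $0$, which changes $\sigma_n$ into $\tau_n$ and keeps the orbit hyperbolic throughout.

By Gourmelon's version of Franks' lemma \cite{G2}, the endpoint of such a path is realized by a small perturbation of $f$ near the orbit. This perturbation preserves prescribed compact pieces of the invariant manifolds of $Q_n$ away from the orbit, so we can keep $Q_n$ homoclinically related to $Q$.

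Having a saddle homoclinically related to $Q$ with exponents in a given rational open box is an open property. The lemma now follows from ($G$3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{types}(1)]
Suppose that \eqref{star} fails. Then $H$ is non-trivial, and $D\cup\{0,d\}$ has consecutive elements $i\le a-2$ and $j\ge b+2$. Since neither $a-1$ nor $b+1$ is in $\ind(H)$, Lemma \ref{newindex} gives
\begin{equation}\label{gap}
\inf_{\ind(Q)=a}(\chi_a+\chi_{a+1})(Q)>0,\qquad
\sup_{\ind(Q)=b}(\chi_b+\chi_{b+1})(Q)<0,
\end{equation}
where $Q$ ranges over saddles of $H$. By Lemma \ref{flatten} and \eqref{gap}, every saddle of index $a$ has $J>0$ and every saddle of index $b$ has $J<0$.

Let $\mathcal L$ be the closure of the set of vectors $\chi^c(Q)$. It is convex by ($G$2), so there are saddles $R_n\in H$ with $J(R_n)\to0$. Applying Lemma \ref{flatten} to them, we get $0\in\mathcal L$.

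Fix a saddle $Q\in H$ of index $a$. Then $t\chi^c(Q)\in\mathcal L$ for $0<t\le1$, and every saddle whose vector $\chi^c$ is close enough to $t\chi^c(Q)$ has index $a$. Letting $t\to0$ contradicts the first inequality of \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wild}]
Clearly (b) implies (a). By ($G$2) and Theorem \ref{types}(1) with $D=\emptyset$, (a) implies (c). An interval as in (c) has at least two elements, because it is neither $\{1\}$ nor $\{d-1\}$. So Theorem \ref{types}(2) shows that (c) implies (b).
\end{proof}

\section{From generic wildness to wildness}\label{rob}

We quote two more results.

\begin{lem}\label{nondom}
Let $H(P,f)$ be non-trivial and let $k\in[1,d-1]\setminus\dom(H(P,f))$.
\begin{enumerate}
\item {\rm\cite[Theorem 5]{BCDG}} If $k\ne\ind(P)$, an arbitrarily small perturbation of $f$ has a saddle homoclinically related to $P$ with a complex pair at $k$.
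\item {\rm\cite{G1}} If $k=\ind(P)$, an arbitrarily small perturbation of $f$ has a non-transverse intersection of $W^u(P)$ and $W^s(P)$.
\end{enumerate}
\end{lem}

\begin{lem}[\cite{BBD}]\label{flipflop}
Let $f$ be generic and let $H$ be a homoclinic class with $p-1,p\in\ind(H)$. Then $H$ contains a basic set $\Gamma$ of index $p$, with isolating neighborhood $U$, and a saddle $Q$ of index $p-1$, with the following properties. Some disc $\Delta_0\subset W^u(Q)$ satisfies {\rm($B$1)}. Moreover, $\Gamma$, $Q$ and $\Delta_0\cap W^s_U(f)$ lie in a compact invariant set which has a dominated splitting of index $p$.
\end{lem}

This is the part that we need of the \emph{split flip-flop configuration}, which is constructed inside the chain recurrence class in \cite[Section 5]{BBD}; see also \cite[Proposition 2.28]{BZ}. That construction applies by ($G$1). The set $\Gamma$ is the blender of the configuration and $\Delta_0$ is its unstable connecting disc. The compact set is the maximal invariant set in a neighborhood of the configuration.

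The next lemma turns a homoclinic tangency into a fold.

\begin{lem}\label{makefold}
Let $P$, $Q$ be saddles of $g$ of indices $p$ and $p-1$, with $\chi_p(Q)>\chi_{p+1}(Q)$. Suppose that $W^u(P)\pitchfork W^s(Q)\ne\emptyset$, and that $W^u(P)$ and $W^s(P)$ have a non-transverse intersection. Then $(P,Q)$ has a fold for some arbitrarily small perturbation of $g$.
\end{lem}

\begin{proof}
Let $z$ be a point of tangency, and take $y\in W^u(P)\pitchfork W^s(Q)$. After a small change of the derivative at $g^{-1}(y)$, made away from the closure of the orbit of $z$, we may assume that $y$ is regular. The strong stable leaf of $y$ is then transverse to $W^u(P)$.

Apply the inclination lemma to $g^{-1}$ and this leaf. We get points $z_n\in W^s(Q)$ with
\[
z_n\to z,\qquad E_Q(z_n)\to T_zW^s(P).
\]
For large $n$, the points $g^l(z_n)$, $l\ge1$, lie in any given neighborhood of the compact set formed by $\{g^l(z)\mid l\ge1\}$ and the orbits of $P$, $y$ and $Q$. This set does not contain $z$. So we can fix a small closed ball $O$ around $z$ which misses all these points and the orbits of $P$ and $Q$. We also require that $O$ miss the negative iterates of the local piece $\Delta$ of $W^u(P)$ through $z$ in $O$.

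Let $\phi$ be any diffeomorphism supported in $O$. For $\phi\circ g$, the unstable manifold of $P$ contains $\phi(\Delta)$. A small neighborhood $W_n$ of $z_n$ in $W^s(Q)$ still lies in the stable manifold of $Q$, with the same bundle $E_Q$.

Take a unit vector $v\in T_zW^u(P)\cap T_zW^s(P)$, and vectors $v_n\in E_Q(z_n)$ converging to $v$. As $\dim W_n=d-p+1$, a generic $p$-plane containing $v_n$ is transverse to $W_n$. Choose such planes $V_n$ converging to $T_z\Delta$. There are diffeomorphisms $\phi_n$ supported in $O$ and converging to the identity, with $\phi_n(z)=z_n$ and $d\phi_n(T_z\Delta)=V_n$.

Fix a large $n$. Near $z_n$, the disc $\phi_n(\Delta)$ meets $W_n$ transversally along a curve tangent to $v_n$ at $z_n$. Take a $C^1$-chart centered at $z_n$ in which $W_n$ is a linear subspace. Let $R_\omega$ be the rotation in a plane spanned by $v_n$ and a vector of $T_{z_n}W_n\setminus E_Q(z_n)$. It preserves this subspace. The determinant of $(R_\omega V_n,E_Q(z_n))$ is $\sin\omega$ times a continuous function which does not vanish at $\omega=0$. So it changes sign with $\omega$.

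Fix a small $\omega\ne0$. Compose $\phi_n$ with a twist in this plane which equals $R_\omega$ near $z_n$. The determinant becomes non-zero at $z_n$, and it has the same sign at a nearby point $z'$ of the intersection curve. Compose again with a twist which equals $R_{-2\omega}$ near $z_n$ and is supported in a much smaller ball that misses $z'$. This reverses the sign at $z_n$ and keeps it at $z'$.

Both twists preserve $W_n$, so the intersection is still a transverse curve joining $z_n$ to $z'$. This curve is a fold. The twists can be chosen to tend to the identity in the $C^1$-topology as $\omega\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{question}(1)]
Put $H=H(P,f)$ and $p=\ind(P)$. By ($G$1) and the upper semicontinuity of chain recurrence classes, $H(P,g)$ lies in any given neighborhood of $H$ when $g$ is close to $f$. So $\dom(H)\subset\dom(H(P,g))$.

Let $k\notin\dom(H)$. By ($G$3), it suffices to find open sets of diffeomorphisms $g$, arbitrarily close to $f$, on which $k\notin\dom(H(P,g))$. For $k\ne p$ they are given by Lemma \ref{nondom}(1).

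Let $k=p$. By ($G$2), $\ind(H)$ contains $p-1$ or $p+1$. Passing to the inverse if necessary, we assume that it contains $p-1$. Take $\Gamma$, $Q$ and $\Delta_0$ from Lemma \ref{flipflop}. By ($G$1), $\Gamma$ is homoclinically related to $P$, and $W^u(P)\pitchfork W^s(Q)\ne\emptyset$.

The dominated splitting of Lemma \ref{flipflop} gives $\chi_p(Q)>\chi_{p+1}(Q)$. At each point of $\Delta_0\cap W^s_U(f)$ its two bundles are $E^s$ and $F_Q$, so ($B$2) holds. Hence $(P,Q)$ is blended.

These properties persist near $f$. By Lemma \ref{nondom}(2) and Lemma \ref{makefold}, there are diffeomorphisms arbitrarily close to $f$ for which the blended pair $(P,Q)$ has a fold. Lemma \ref{fold} then provides the required open sets.
\end{proof}

\end{document}
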